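\documentclass[12pt]{article}

\usepackage[letterpaper,textwidth=14.5cm,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,array,tabularx,float}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lemb}{\lambda_{\mathrm{emb}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Gordian paper cylinders in the\\Halpern--Weaver inversion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A paper cylinder of aspect ratio $\lambda$ is a smooth isometric embedding in $\R^3$ of a flat cylinder of circumference $\lambda$ and height $1$. An inversion is a path of paper cylinders which turns a round one inside out. Halpern and Weaver proved in 1977 that inversions exist for $\lambda>\pi+2$, and that the exact condition is $\lambda>\pi$ if the paper may pass through itself. This left open whether either constant is the threshold for embedded paper. We show that neither is. First, there is no inversion for $\lambda\leq\pi+\tfrac1{50}$. Hence there are Gordian pairs of paper cylinders which can be joined through embeddings, and also through isometric immersions, but not through isometric embeddings. Second, we construct an inversion for every $\lambda>2\sqrt3$. This places the threshold between $3.16$ and $3.47$; we do not determine its exact value.
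\end{abstract}

\section{Introduction}

In 1977, Halpern and Weaver \cite{HW} studied when a loop of paper can be turned inside out without being stretched or creased. The loop is modelled by a smooth isometric map from a flat cylinder of circumference $\lambda$ and height $1$ into $\R^3$. For paper that may pass through itself they found the complete answer: the round cylinder can be inverted if and only if $\lambda>\pi$. Real paper has to stay embedded, and in this case they gave a construction which works for $\lambda>\pi+2$. To our knowledge, the range between these two constants has remained open. In particular, it was not known whether forbidding self-intersections changes the threshold at all, or whether their construction is optimal. The same article left a similar gap for paper M\"obius bands, which was recently closed by Schwartz \cite{Schwartz}.\\

The inversion problem asks whether two topologically equivalent configurations are also physically equivalent. For links tied in thick rope, a pair for which this fails is called \textit{Gordian}. The first example is due to Coward and Hass \cite{CH}, and the term \textit{Gordian pair} to Kusner and Kusner \cite{KK}. Bauermeister \cite{B} found a way to obtain such obstructions without putting the deformation in general position. He uses the Brouwer degree to follow a geometric feature through a hypothetical deformation, letting time run backwards when necessary, until he reaches a configuration that violates a length bound. We carry this strategy over from rope to paper. The feature we follow is a triple of straight segments on the paper whose directions add up to zero.\\

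Section~\ref{sec:main} states our results, and Section~\ref{sec:overview} compares them with earlier work. Section~\ref{sec:prelim} contains definitions and basic facts about the straight segments on a paper cylinder. In Section~\ref{sec:bounds} we bound the aspect ratio of a cylinder containing a certain triple of segments, and in Section~\ref{sec:gordian} we show that every inversion passes through such a cylinder. Section~\ref{sec:construction} constructs inversions for $\lambda>2\sqrt3$.

\section{Main results}\label{sec:main}

The terms used here are made precise in Definitions~\ref{def:paper}, \ref{def:inversion} and \ref{def:gordian}.

\begin{result}[Theorem~\ref{thm:gordian}]
There is no inversion of aspect ratio $\lambda\leq\pi+\tfrac1{50}$. For $\pi<\lambda\leq\pi+\tfrac1{50}$, the round cylinder and its inside-out copy form a Gordian pair, although they can be joined through isometric immersions.
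\end{result}

So the embedded problem has a strictly larger threshold than the immersed one. In this range of $\lambda$, neither the ban on stretching nor the ban on self-intersections prevents an inversion by itself, but together they do.

\begin{result}[Theorem~\ref{thm:construction}]
For every $\lambda>2\sqrt3$ there is an inversion of aspect ratio $\lambda$.
\end{result}

So the constant $\pi+2\approx5.14$ of Halpern and Weaver is not optimal. The proof is an explicit sequence of moves.

\begin{result}[Corollary~\ref{cor:threshold}]
The threshold $\lemb$ for the existence of an inversion satisfies
$$3.16<\pi+\tfrac1{50}\leq\lemb\leq2\sqrt3<3.47.$$
\end{result}

This rules out both endpoints of the interval $[\pi,\pi+2]$ and shortens it from length $2$ to about $0.3$. We do not find the exact value of $\lemb$, and we do not claim that either new bound is sharp.

\section{Overview of existing results\\about paper bands}\label{sec:overview}

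\begin{table}[H]
\small\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}X|}
\hline
 & Immersed & Embedded, 1977 & Embedded, now\\
\hline
Making a M\"obius band & $\pi/2$ \cite{HW} & in $(\pi/2,\sqrt3]$ \cite{HW} & $\sqrt3$ \cite{Schwartz}\\
\hline
Inverting a round cylinder & $\pi$ \cite{HW} & in $[\pi,\pi+2]$ \cite{HW} & in $[\pi+\tfrac1{50},2\sqrt3]$, Sections~\ref{sec:gordian} and \ref{sec:construction}\\
\hline
\end{tabularx}
\caption{Threshold aspect ratios for smooth paper.}
\label{tab:known}
\end{table}

Table~\ref{tab:known} lists the thresholds in the two problems of Halpern and Weaver. An exposition of the M\"obius band problem can be found in \cite[Lecture 14]{FT}. Schwartz's solution uses the Borsuk--Ulam theorem to find two perpendicular coplanar segments on any paper M\"obius band. Montgomery and Schwartz \cite{MS} showed that the threshold for a paper cylinder with linked boundary components is $2$. Both results concern a single surface, whereas an obstruction to inversion has to single out one surface from an arbitrary path. If sharp creases are allowed, the problem changes completely: Maehara \cite{Maehara} showed that a rectangular tube can be reversed after a suitable subdivision.

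Besides the strategy of \cite{B}, we borrow the following. The bound on the speed at which the segments can turn, which is the source of the constant $\pi$, goes back to \cite{HW}. Detecting coplanar segments by a triple product, and then using that they cannot cross, is taken from \cite{Schwartz}. Our construction starts from two copies of the classical triangular M\"obius band (see \cite{Schwartz} for its history), and it smooths creases by rounding and trimming as in \cite{HW,MS}.

\section{Preliminaries}\label{sec:prelim}

\begin{defin}\label{def:paper}
Let $\Omega_\lambda=(\R/\lambda\Z)\times[-\tfrac12,\tfrac12]$ with its flat metric. A \textit{paper cylinder of aspect ratio $\lambda$} is an injective $\mathcal C^\infty$ map $f:\Omega_\lambda\to\R^3$ whose differential is isometric at every point. With $R=\lambda/2\pi$, the two \textit{round cylinders} are
$$f_\pm(x,y)=\left(R\cos\tfrac xR,\ R\sin\tfrac xR,\ \pm y\right).$$
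\end{defin}

The maps $f_+$ and $f_-$ have the same image, but opposite sides of the paper face outwards.

\begin{defin}\label{def:inversion}
A \textit{paper isotopy} is a family $f_t$, $t\in[0,1]$, of paper cylinders of a fixed aspect ratio which is continuous in the $\mathcal C^\infty$ topology. An \textit{inversion} is a paper isotopy from $f_+$ to $f_-$. We write $\lemb$ for the infimum of the aspect ratios of inversions.
\end{defin}

By trimming the edges and rescaling, an inversion gives inversions of all larger aspect ratios. Thus inversions exist for $\lambda>\lemb$ and do not exist for $\lambda<\lemb$.

\begin{defin}\label{def:gordian}
Two paper cylinders form a \textit{Gordian pair} if they are isotopic as smooth embeddings, but there is no paper isotopy between them.
\end{defin}

\begin{defin}
Let $f$ be a paper cylinder. The segment $\{(s+ru,r)\mid |r|\leq\tfrac12\}$ is a \textit{bend at $s$ of slant $u$} if $f$ maps it to a straight segment, that is, if
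\begin{equation}\label{eq:bend}
\left\|f(s+\tfrac u2,\tfrac12)-f(s-\tfrac u2,-\tfrac12)\right\|^2=1+u^2.
\end{equation}
We also call its image a bend. A \textit{ruling function} of $f$ is a $2$-Lipschitz function $u:\R/\lambda\Z\to\R$ such that for every $s$ there is a bend at $s$ of slant $u(s)$.
\end{defin}

A bend is no longer than the diameter of $\Omega_\lambda$, so its slant satisfies $|u|\leq\tfrac\lambda2+1$. For a ruling function and $|r|<\tfrac12$, the map $s\mapsto s+ru(s)$ is strictly increasing. Therefore different bends of one ruling function have disjoint interiors.

\begin{lem}\label{lem:ruling}
Every paper cylinder has a ruling function.
\end{lem}
\begin{proof}
It is classical that every paper cylinder is partitioned into bends; see \cite[Lemma 2.1]{MS}. Let $u(s)$ be the slant of the bend through $(s,0)$. As the bends are disjoint, both functions $s\pm\tfrac12u(s)$ are increasing. Hence $u$ is $2$-Lipschitz.
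\end{proof}

Ruling functions are not unique when the surface has planar parts. The next lemma lets us interpolate between them.

\begin{lem}\label{lem:convex}
The differential $df$ is constant along each bend. A convex combination of two ruling functions of $f$ is a ruling function of $f$.
\end{lem}
\begin{proof}
Since $f$ is an isometric immersion of a flat surface, its second derivatives are normal to the surface and its second fundamental form $\mathrm{II}$ has determinant zero. If $e$ is the direction of a bend, then $\mathrm{II}(e,e)=0$ along it. Hence $\mathrm{II}(e,\cdot)=0$, and $df$ is constant along the bend.

Now lift $f$ to a $1$-Lipschitz map on $\R\times[-\tfrac12,\tfrac12]$ and consider two bends at $s$. On both of them, $f$ agrees with its first-order Taylor polynomial at $(s,0)$, which is an affine isometry. A $1$-Lipschitz map that agrees with an affine isometry at two points agrees with it on the segment between them. So $f$ is affine on the convex hull of the two bends, and every intermediate slant gives a bend at $s$.
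\end{proof}

Given $f$ and a ruling function $u$, we write
\begin{equation}\label{eq:notation}
\ell=\sqrt{1+u^2},\qquad m(s)=f(s,0),\qquad v(s)=\frac{df_{(s,0)}(u(s),1)}{\ell(s)},\qquad\kappa=\frac{u'}2.
\end{equation}
So the bend at $s$ has length $\ell$, midpoint $m$ and unit direction $v$, and $|\kappa|\leq1$.

\begin{lem}\label{lem:structure}
There is a unit vector $n(s)\perp v(s)$ such that, almost everywhere,
$$m'=\frac{uv+n}{\ell},\qquad v'=\frac{2\kappa}{\ell^2}\,n.$$
\end{lem}
\begin{proof}
The unit vector $m'$ satisfies $m'\cdot v=u/\ell$, so the first formula defines a unit vector $n\perp v$. By Lemma~\ref{lem:convex}, the endpoints $f(s\pm\tfrac u2,\pm\tfrac12)$ of the bend have derivatives $(1\pm\kappa)m'$. Their difference is $\ell v$, so $(\ell v)'=2\kappa m'$. Subtracting $\ell'v=2\kappa uv/\ell$ gives the second formula.
\end{proof}

\section{Bounds on aspect ratio}\label{sec:bounds}

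\begin{defin}
Fix a paper cylinder and a ruling function. A triple $s_1<s_2<s_3<s_1+\lambda$ is \textit{balanced} if
$$v(s_1)+v(s_2)+v(s_3)=0.$$
It is \textit{locking} if, in addition, the bends at $s_1$ and $s_2$ lie in a common plane.
\end{defin}

Put $s_4=s_1+\lambda$ and $L_i=s_{i+1}-s_i$. The directions of a balanced triple lie in a plane and make angles of $2\pi/3$. Since $\|v'\|\leq2$, we get $L_i\geq\pi/3$, and so $\lambda\geq\pi$. For this to be nearly sharp, all bends must turn about nearly the same point. Two coplanar bends cannot do so without crossing. The following theorem makes this quantitative.

\begin{thm}\label{thm:bound}
A paper cylinder with a locking triple has aspect ratio $\lambda>\pi+\tfrac1{50}$.
\end{thm}

\textbf{For the rest of this section, assume that there is a locking triple and that $\lambda\leq\pi+\tfrac1{50}$.} Then $\tfrac\pi3\leq L_i\leq\tfrac\pi3+\tfrac1{50}$. Choose coordinates in which $v(s_1),v(s_2),v(s_3)$ are horizontal, with azimuths $0,\tfrac{2\pi}3,\tfrac{4\pi}3$. Let $\psi(s)$ be the latitude of $v(s)$ and $\varphi(s)$ its azimuth. Integrals without limits are taken over one period.

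\begin{lem}\label{lem:latitude}
We have $\cos\psi>0.965$, and $\varphi$ increases by $2\pi$ over one period.
\end{lem}
\begin{proof}
Let $s\in[s_i,s_{i+1}]$. Write the angles from $v(s)$ to $v(s_i)$ and $v(s_{i+1})$ as $a+b$ and $a-b$. Then $\tfrac\pi3\leq a\leq L_i$ and $|b|\leq a$. The vectors $v(s_i)+v(s_{i+1})$ and $(v(s_{i+1})-v(s_i))/\sqrt3$ form an orthonormal basis of the horizontal plane. In this basis the horizontal part of $v(s)$ is
$$\left(2\cos a\cos b,\ \tfrac2{\sqrt3}\sin a\sin b\right).$$
Since $\tfrac2{\sqrt3}\sin a\geq1\geq2\cos a$, its norm is at least $2\cos(\tfrac\pi3+\tfrac1{50})>0.965$. Its first coordinate is positive, so $\varphi$ increases by exactly $2\pi/3$ from $s_i$ to $s_{i+1}$.
\end{proof}

Let $e_3$ be the vertical unit vector, and put
$$r=(\cos\varphi,\sin\varphi,0),\qquad w=(-\sin\varphi,\cos\varphi,0).$$
Then $v=\cos\psi\,r+\sin\psi\,e_3$, and we can write
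$$n=\alpha w+\beta(-\sin\psi\,r+\cos\psi\,e_3),\qquad\alpha^2+\beta^2=1.$$
By Lemma~\ref{lem:structure}, $\varphi'\cos\psi=2\kappa\alpha/\ell^2$ and $\psi'=2\kappa\beta/\ell^2$. We measure the inefficiency of the turning by the two non-negative functions
$$\sigma=\frac{|u|}{\ell},\qquad d=\frac{1-\kappa\alpha}{\ell^2}.$$
Since $1-\kappa\alpha\geq1-|\alpha|\geq\beta^2/2$, they satisfy
\begin{equation}\label{eq:basic}
\tfrac12\varphi'\cos\psi=1-\sigma^2-d,\qquad\frac{\beta^2}{\ell^2}\leq2d,\qquad(\psi')^2\leq8d.
\end{equation}

\begin{lem}\label{lem:budget}
We have
$$\int\psi^2\leq0.93\int d,\qquad\int\sigma^2+\frac12\int d\leq\frac1{50}.$$
Moreover, $\sigma<0.4$ and $\ell<1.1$ everywhere.
\end{lem}
\begin{proof}
The latitude vanishes at each $s_i$, and $8(L_i/\pi)^2<0.93$. So the first estimate follows from \eqref{eq:basic} and Wirtinger's inequality on the three arcs. By Lemma~\ref{lem:latitude}, $\sec\psi-1\leq\psi^2/1.93$. Using $1-\sigma^2-d\leq1$, we get
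$$\pi=\int(1-\sigma^2-d)\sec\psi\leq\int(1-\sigma^2-d)+\int(\sec\psi-1)\leq\lambda-\int\sigma^2-\frac12\int d.$$
This is the second estimate. The function $\sigma$ is $2$-Lipschitz, so $\sigma(s)^3/3\leq\int\sigma^2\leq\tfrac1{50}$ for every $s$. Hence $\sigma<0.4$ and $\ell=(1-\sigma^2)^{-1/2}<1.1$.
\end{proof}

The midpoint $m$ moves at unit speed, so we cannot estimate its displacement directly. We remove its oscillating part by setting
$$G=\tfrac12\operatorname{arsinh}u,\qquad z=m-Gw.$$
Note that $|G|\leq|u|/2$, and that $|G|=\tfrac12\operatorname{artanh}\sigma\leq0.53\,\sigma$ because $\sigma<0.4$.

\begin{lem}\label{lem:drift}
Let $\chi=\tfrac23$ on $[s_1,s_2]$ and $\chi=\tfrac13$ on the rest of the circle. For every horizontal unit vector $N$,
$$|N\cdot(z(s_2)-z(s_1))|\leq2.002\int\chi\sigma+2\int d.$$
\end{lem}
\begin{proof}
We have $z'=m'-(\kappa/\ell)w+G\varphi'r$. Therefore
$$z'\cdot w=\frac{\alpha-\kappa}{\ell},\qquad z'\cdot r=\frac u\ell\cos\psi-\frac\beta\ell\sin\psi+G\varphi'.$$
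The identity $(1-\kappa\alpha)^2-(\alpha-\kappa)^2=(1-\alpha^2)(1-\kappa^2)$ gives $|z'\cdot w|\leq\ell d$. Further, $|G\varphi'|\leq\sigma\sec\psi$ and $\cos\psi+\sec\psi<2.002$. With \eqref{eq:basic}, this yields
$$|N\cdot z'|\leq2.002\,\sigma+1.1\,d+|\psi|\sqrt{2d}.$$
Since $z$ is periodic, $z(s_2)-z(s_1)=\tfrac23\int_{s_1}^{s_2}z'-\tfrac13\int_{s_2}^{s_4}z'$. By Cauchy--Schwarz and Lemma~\ref{lem:budget}, $\int|\psi|\sqrt{2d}\leq1.37\int d$. The claim follows, as $\tfrac23(1.1+1.37)<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The bends at $s_1$ and $s_2$ lie in one horizontal plane, and the lines containing them meet at an angle of $2\pi/3$. Since $f$ is injective, the intersection point is not interior to both bends. Say it is not interior to the bend at $s_j$, where $\{i,j\}=\{1,2\}$. Then $m(s_j)$ is at distance at least $\tfrac12\sin\tfrac{2\pi}3=\tfrac{\sqrt3}4$ from the line of the bend at $s_i$. So for $N=w(s_i)$ we have
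$$|N\cdot(m(s_2)-m(s_1))|\geq\tfrac{\sqrt3}4,\qquad|N\cdot w(s_j)|=\tfrac12.$$
Substituting $m=z+Gw$ and applying Lemma~\ref{lem:drift} gives
$$\frac{\sqrt3}4\leq0.53\,\sigma(s_i)+0.265\,\sigma(s_j)+2.002\int\chi\sigma+2\int d.$$
Divide by $9$, put $\nu=\tfrac{1.001}9\chi$, and use $2\nu\sigma=\sigma^2+\nu^2-(\sigma-\nu)^2$. By Lemma~\ref{lem:budget},
\begin{equation}\label{eq:final}
\frac{\sqrt3}{36}\leq\frac1{50}+\int\nu^2+\left[0.059\,\sigma(s_i)+0.0295\,\sigma(s_j)-\int(\sigma-\nu)^2\right].
\end{equation}
We have $\int\chi^2=(3L_1+\lambda)/9<0.71$, so $\int\nu^2<0.0088$.

It remains to estimate the bracket. Write $x_+=\max(x,0)$. Let $k\in\{1,2\}$, and consider an interval of length $\tfrac15$ with endpoint $s_k$. There $\nu$ has a constant value $\nu_0$. Since $\sigma$ is $2$-Lipschitz and less than $0.4$, this interval contributes at least $(\sigma(s_k)-\nu_0)_+^3/6$ to $\int(\sigma-\nu)^2$. The four such intervals do not overlap, and the mean of the two values of $\nu$ is less than $0.056$. By convexity,
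$$\int(\sigma-\nu)^2\geq\tfrac13(\sigma(s_1)-0.056)_+^3+\tfrac13(\sigma(s_2)-0.056)_+^3.$$
For $c>0$ and all $x$ we have $cx-\tfrac13(x-0.056)_+^3\leq0.056c+\tfrac23c^{3/2}$. Applying this with $c=0.059$ and $c=0.0295$ shows that the bracket is less than $0.018$. So the right side of \eqref{eq:final} is less than $0.047$, while the left side is greater than $0.048$. This contradicts our assumption.
\end{proof}

\section{A Gordian pair of paper cylinders exists}\label{sec:gordian}

In view of Theorem~\ref{thm:bound}, we have to find a locking triple somewhere along an arbitrary inversion.

\subsection{Every inversion passes through a locking triple}

\begin{prop}\label{prop:forced}
Let $f_t$ be an inversion. Then for some $t$, the paper cylinder $f_t$ has a ruling function with a locking triple.
\end{prop}

\begin{proof}[Sketch of proof]
During an inversion, the loop of bend directions sweeps once across the unit sphere. Being balanced imposes three conditions on the four parameters $(t,s_1,s_2,s_3)$, so the balanced triples should form a curve. Suppose that we can follow this curve until we return to the initial triple with its labels cyclically permuted. The three bends of a balanced triple lie in parallel planes, so each has a height. The three differences of consecutive heights add up to zero, and they have been permuted cyclically. So one of them must vanish on the way, and at that moment two of the bends are coplanar.
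\end{proof}

This sketch is not a proof. Balanced triples can appear and disappear in pairs, they need not form a curve at all, and the ruling functions of $f_t$ need not depend continuously on $t$. As in \cite{B}, we deal with the first two problems by using the Brouwer degree. Lemma~\ref{lem:convex} will deal with the third.

For a bounded open set $U\subseteq\R^3$ and a continuous map $\Phi:\overline U\to\R^3$ without zeros on $\partial U$, let $\deg(\Phi,U)$ be the Brouwer degree at $0$. We use the following standard properties \cite{GD}. The degree is additive over disjoint open subsets which together contain all zeros. It is invariant under homotopies without zeros on $\partial U$, and under orientation-preserving changes of coordinates. A regular zero contributes $\pm1$.

\begin{lem}[Triple tracking lemma]\label{lem:tracking}
Let $v_t:\R/\lambda\Z\to S^2$ and $m_t:\R/\lambda\Z\to\R^3$, $t\in[0,1]$, be homotopies with $v_0\equiv e_3$ and $v_1\equiv-e_3$. Assume that the map $S^2\to S^2$ obtained from $v$ by collapsing the two end circles has degree $\pm1$. Then there are $t$ and $s_1<s_2<s_3<s_1+\lambda$ such that
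$$\sum_{i=1}^3v_t(s_i)=0,\qquad(m_t(s_2)-m_t(s_1))\cdot(v_t(s_1)\times v_t(s_2))=0.$$
\end{lem}
\begin{proof}
Let $D$ be the triangle of all $l=(l_1,l_2,l_3)$ with $l_i\geq0$ and $l_1+l_2+l_3=\lambda$. Let $U$ be the interior of $[0,1]\times D$. For $c\in\R$ and $l\in D$, let $s_1,s_2,s_3$ be the real numbers with mean $c$ such that $s_{i+1}-s_i=l_i$, where $s_4=s_1+\lambda$. Define
\begin{align*}
\Phi_c(t,l)&=v_t(s_1)+v_t(s_2)+v_t(s_3),\\
g_i(c,t,l)&=(m_t(s_{i+1})-m_t(s_i))\cdot(v_t(s_i)\times v_t(s_{i+1})),\qquad i\in\Z/3.
\end{align*}
On $\partial U$, at least two of the three unit vectors agree, so $\|\Phi_c\|\geq1$ there.

\textbf{Claim: $\deg(\Phi_c,U)=\pm1$.} By Hopf's degree theorem, $v$ is homotopic to one of the two sweeps by circles of latitude,
$$(t,s)\mapsto\left(\sin\pi t\,\cos\tfrac{2\pi s}\lambda,\ \pm\sin\pi t\,\sin\tfrac{2\pi s}\lambda,\ \cos\pi t\right).$$
As $S^2$ is simply connected, the homotopy can be taken to fix $v_0$ and $v_1$. It then creates no zeros on $\partial U$. For these sweeps, the only zero of $\Phi_c$ is at $t=\tfrac12$ and $l_1=l_2=l_3$. The derivative in $t$ is vertical and non-zero there. The derivative in $l$ is horizontal and injective, because the only linear relation between the three tangent vectors of the equator has equal coefficients, while the mean of the $s_i$ is fixed. So the zero is regular, which proves the claim.

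At a zero of $\Phi_c$, the three cross products $v_t(s_i)\times v_t(s_{i+1})$ are equal. Hence
\begin{equation}\label{eq:sum}
g_1+g_2+g_3=0\quad\text{whenever }\Phi_c=0.
\end{equation}
If some $g_i$ vanishes at a zero, then relabelling the triple cyclically proves the lemma. \textbf{Assume that this never happens.} Let $O_i\subseteq\R\times U$ be the open set on which $g_ig_{i+1}<0$ and $g_ig_{i+2}<0$, and let $O_i(c)\subseteq U$ be its slice at $c$. The sets $O_1,O_2,O_3$ are disjoint, and by \eqref{eq:sum} they contain all zeros. In particular, the zeros in $O_i$ form a closed subset of $\R\times\overline U$. So the numbers $d_i(c)=\deg(\Phi_c,O_i(c))$ are defined, and they add up to $\pm1$.

Each $d_i$ is locally constant. Indeed, given $c$, choose an open set $V$ which contains the zeros of $\Phi_c$ in $O_i(c)$ and has $\overline V\subseteq O_i(c)$. By compactness, $V$ has the same two properties for all $c'$ near $c$. So $d_i(c')=\deg(\Phi_{c'},V)=d_i(c)$. Thus $d_i$ does not depend on $c$.

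Finally, replace $(s_1,s_2,s_3)$ by $(s_2,s_3,s_4)$. This adds $\lambda/3$ to $c$ and rotates the triangle $D$, preserving its orientation. It leaves $\Phi$ unchanged and maps $O_{i+1}(c)$ onto $O_i(c+\lambda/3)$. Hence $d_1=d_2=d_3$. But three equal integers cannot add up to $\pm1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forced}]
Fix an integer $k\geq1$. For $j=0,\dots,k$, use Lemma~\ref{lem:ruling} to choose a ruling function $u_{j/k}$ of $f_{j/k}$, taking $u_0=u_1=0$. Define $u_t$ for the remaining $t$ by linear interpolation, and define $m_t$ and $v_t$ from $f_t$ and $u_t$ by \eqref{eq:notation}. These are continuous in $(t,s)$, although $u_t$ need not be a ruling function of $f_t$. We have $v_0\equiv e_3$ and $v_1\equiv-e_3$.

The projection of $m_t'(s)$ to $v_t(s)^\perp$ never vanishes, so it is a nowhere zero section of $v^*TS^2$. At both $t=0$ and $t=1$, it is the unit tangent vector of the same horizontal circle. It therefore winds $+1$ times in the oriented plane $T_{e_3}S^2$ and $-1$ times in the oriented plane $T_{-e_3}S^2$. Cap off the annulus $[0,1]\times\R/\lambda\Z$ by two disks on which $v$ is constant. These disks induce opposite orientations on $\R/\lambda\Z$, so the section extends with two zeros of the same index $\pm1$. Hence $v^*TS^2$ has Euler number $\pm2$, and $v$ has degree $\pm1$.

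Lemma~\ref{lem:tracking} now gives a time $t_k$ and a triple satisfying its two equations. The function $u_{t_k}$ is a convex combination of ruling functions at two times within $1/k$ of $t_k$. Ruling functions are uniformly bounded and $2$-Lipschitz. So, as $k\to\infty$ along a subsequence, we may assume that the times, the triples, the two ruling functions and the coefficients all converge, the functions uniformly. Let $t$ be the limit time. Condition \eqref{eq:bend} passes to the limit, so both limit functions are ruling functions of $f_t$. By Lemma~\ref{lem:convex}, so is the limit of $u_{t_k}$.

The two equations pass to the limit as well. The first says that the limit triple is balanced; its points are distinct because its three directions are. The second says that the bends at $s_1$ and $s_2$ are coplanar.
\end{proof}

\subsection{The Gordian pair}

\begin{thm}[A Gordian pair of paper cylinders exists]\label{thm:gordian}
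There is no inversion of aspect ratio $\lambda\leq\pi+\tfrac1{50}$. If $\pi<\lambda\leq\pi+\tfrac1{50}$, then $(f_+,f_-)$ is a Gordian pair, and $f_+$ and $f_-$ can be joined through isometric immersions.
\end{thm}
\begin{proof}
The first statement follows from Proposition~\ref{prop:forced} and Theorem~\ref{thm:bound}. If $\lambda>\pi$, then the radius $R$ exceeds $\tfrac12$. So rotating each vertical segment of $f_+$ by a half-turn about its midpoint, within its plane through the axis, is a smooth isotopy from $f_+$ to $f_-$. The last statement is the theorem of Halpern and Weaver \cite{HW} that $f_+$ and $f_-$ can be joined through isometric immersions whenever $\lambda>\pi$.
\end{proof}

\section{Inversions exist for every aspect ratio\\greater than \texorpdfstring{$2\sqrt3$}{2 sqrt 3}}\label{sec:construction}

\subsection{Two M\"obius bands -- the idea}

The triangular M\"obius band has aspect ratio $\sqrt3$ and consists of three stacked equilateral triangles. Lay two such bands of opposite handedness on top of each other. Cut the two facing layers along a common segment, and reconnect the four ends from one band to the other. The result is a folded cylinder of aspect ratio $2\sqrt3$. If the cut is an altitude of both triangles, this cylinder is centrally symmetric.

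The central symmetry exchanges $f_+$ and $f_-$. So it is enough to deform the symmetric cylinder to one of the two round cylinders, since the symmetric deformation then leads to the other. We do this in four moves. We slide the cut to an edge of the triangles, open the two bands like a book, roll two creases until they are perpendicular to the boundary, and straighten the remaining two. All creases are then parallel, and the problem becomes one about plane curves.

These moves involve sharp creases and layers that touch. Subsection~\ref{sub:details} describes them exactly and shows how to make them smooth and embedded.

\subsection{Two M\"obius bands -- the details}\label{sub:details}

Fix $\lambda>2\sqrt3$ and write $\Omega=\Omega_{2\sqrt3}$. Define $\eta>0$ by $1-2\eta=2\sqrt3/\lambda$, and let $\Omega^\eta\subseteq\Omega$ be the subcylinder $|y|\leq\tfrac12-\eta$. Its circumference is $\lambda$ times its height.

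\begin{defin}
A \textit{folding} is a continuous map $F:\Omega\to\R^3$ together with finitely many \textit{creases}. These are segments which join the two boundary circles and meet each other only on $\partial\Omega$. We require $F$ to be an affine isometry on each \textit{face}, that is, on each closed region between consecutive creases. Faces and creases are the \textit{pieces} of $F$.
\end{defin}

\begin{defin}
A \textit{$\delta$-thickening} of a folding is obtained by translating the plane of each face by $O(\delta)$ and replacing each crease by a \textit{seam}. A seam is the product of a line parallel to the image of the crease with an embedded $\mathcal C^1$ arc in a perpendicular plane, called its \textit{profile}. The profile has length $O(\delta)$ and lies within $O(\delta)$ of the line of the crease. At each end it continues tangentially into the translated plane of the adjacent face, towards the side on which that face lies. Each face is replaced by the part of its translated plane between its two seams.
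\end{defin}

We will use continuous families of foldings and thickenings over a compact interval, and all constants in $O(\delta)$ will be uniform. At one parameter value two faces will degenerate to segments. We check separately that their seams stay apart.

\begin{lem}\label{lem:extract}
For small $\delta$, each thickening in such a family contains an immersed flat cylinder $Z$ whose circumference is $\lambda$ times its height, and which depends continuously on the parameter. Every point of $Z$ is within $O(\delta)$ of $F(p)$ for some $p\in\Omega^\eta$ in the corresponding piece. If all these cylinders are embedded, then smoothing the profiles and rescaling turns them into a paper isotopy of aspect ratio $\lambda$.
\end{lem}
\begin{proof}
Unroll the thickening into the plane, one piece after another. A seam unrolls to a strip of width $O(\delta)$ whose sides are parallel to the crease. So each face is laid down as in the unrolling of $\Omega$, up to a translation of size $O(\delta)$. In particular, the holonomy of one circuit is a translation, by a vector $H=(2\sqrt3,0)+O(\delta)$. Take a strip parallel to $H$ of width $\|H\|/\lambda$, whose center line is $O(\delta)$-close to that of $\Omega$ over one period and is chosen continuously. This strip is $O(\delta)$-close to the unrolling of $\Omega^\eta$, in which the creases are disjoint. So the seams cross it disjointly and in the correct order. Its quotient by $H$ is the cylinder $Z$.

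Now extend each profile by its two straight tails, parametrize it by arclength, and convolve it with a fixed even mollifier of very small width. This gives regular $\mathcal C^\infty$ profiles which depend continuously on the parameter in the $\mathcal C^\infty$ topology, and which agree with the tails away from the seam. Apply the first paragraph to these new thickenings. The resulting cylinders are smooth. They are uniformly $\mathcal C^1$-close to the old ones, so they are embedded if the old ones are. Rescaling them to height $1$ gives the paper isotopy.
\end{proof}

\begin{defin}
A folding is \textit{flat} if its image lies in the horizontal plane and any two adjacent faces are mapped to the same side of their common crease. We assign to each face a real \textit{level} $h$, with different levels for adjacent faces. A \textit{standard thickening} places each face at height $\delta h$ and uses semicircular profiles bulging away from the faces. The \textit{range} of a face is its level, and the range of a crease is the closed interval between the levels of its two faces.

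Two distinct pieces \textit{conflict} if their ranges meet and their parts in $\Omega\setminus\partial\Omega$ have intersecting images. A face and one of its own creases are not counted as a conflict.
\end{defin}

\begin{lem}\label{lem:conflict}
Consider a compact family of flat foldings with standard thickenings. For small $\delta$, a self-intersection of $Z$ can only occur between two pieces which conflict for some value of the parameter.
\end{lem}
\begin{proof}
A single thickened piece is embedded, and a seam meets each of its own faces only along their common edge. Suppose that two other pieces of $Z$ intersect for a sequence $\delta\to0$ and some parameter values. Pass to a subsequence along which the parameters converge. Comparing heights shows that the ranges of the pieces meet at the limit parameter. By Lemma~\ref{lem:extract}, the limit folding identifies a point of $\Omega^\eta$ in one piece with a point of $\Omega^\eta$ in the other. So the pieces conflict.
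\end{proof}

Two creases of the same non-degenerate face never conflict. If two other creases conflict, then a face of one of them has its level in the range of the other, and it conflicts with that crease. So it is enough to examine the conflicts that involve a face.

We now describe the moves. Each begins with the thickening and the cylinder $Z$ at which the previous one ends, and $\delta$ is chosen small enough for all of them. Put $c=1/\sqrt3$.

\medskip\noindent\textbf{Move 1: sliding the cut.}
Let $ABC$ be an equilateral triangle of height $1$, so its sides have length $2c$. Let $X$ move along the side $AC$ from its midpoint to $C$. A prime denotes the mirror image in the perpendicular bisector of $BX$, so $B'=X$ and $X'=B$. We glue eight triangles cyclically as in Table~\ref{tab:faces}, and write $i|j$ for the crease between faces $i$ and $j$.

\begin{table}[H]
\small\centering
\renewcommand{\arraystretch}{1.2}
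\begin{tabular}{|c|c|c|c|c|}
\hline
Face & Image & Level & Side on $\partial\Omega$ & Crease with next face\\
\hline
1 & $BXC$ & $-1$ & $XC$ & $BC$\\
2 & $ABC$ & $-2$ & $AB$ & $AC$\\
3 & $ABC$ & $-3$ & $BC$ & $AB$\\
4 & $ABX$ & $-1$ & $AX$ & $BX$\\
5 & $A'B'X'$ & $1$ & $A'X'$ & $A'B'$\\
6 & $A'B'C'$ & $2$ & $B'C'$ & $A'C'$\\
7 & $A'B'C'$ & $3$ & $A'B'$ & $B'C'$\\
8 & $B'X'C'$ & $1$ & $X'C'$ & $BX$\\
\hline
\end{tabular}
\caption{The flat folding used in Move 1.}
\label{tab:faces}
\end{table}

Each triangle has height $1$ over its boundary side. The boundary sides of two consecutive triangles meet their common crease at opposite ends and at equal angles. So in the unrolled strip, the boundary sides lie alternately on two parallel lines at distance $1$. The odd faces contribute the length $|XC|+2c+|AX|+2c=2\sqrt3$ to one line, and the even faces contribute the same to the other. Thus the table describes a flat folding of $\Omega$.

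We use the standard thickening in which the edges of the seams $4|5$ and $8|1$ are moved by $2\delta$ into their faces, and the edges of the other six seams are moved by $3\delta$ away from their faces. Face $1$ does not collapse as $X\to C$. Indeed, the angle $XBC$ is at most $\pi/6$ and $2/\cos\tfrac\pi6<2.4$, so its two bounding lines stay at least $\delta/2$ apart along $Z$. The same holds for face $8$.

We check that $Z$ is embedded. A level lies in the interior of the range of a crease in only two cases: face $2$ for the crease $3|4$, and face $6$ for the crease $7|8$. These faces meet these creases along their sides on $\partial\Omega$, so there is no conflict. All other possible conflicts come from the equal levels of faces $1,4$ and of faces $5,8$. The crease $3|4$ meets face $1$ only at $B$, and $5|6$ meets face $8$ only at $B'$. Two kinds of conflicts remain.
\begin{itemize}
\item One of the pieces $4$, $5$, $4|5$ conflicts with one of the pieces $1$, $8$, $8|1$, $1|2$, $7|8$. In $Z$, these two groups lie strictly on opposite sides of the vertical plane through $BX$, because the seams $4|5$ and $8|1$ have radius $\delta$ and were moved by $2\delta$.
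\item For $X=C$, the crease $8|1$ conflicts with $1|2$ and with $7|8$. The corresponding seams share only the height of face $1$ or face $8$. At that height they are the two bounding lines of the face, which stay apart.
\end{itemize}
By Lemma~\ref{lem:conflict}, $Z$ is embedded throughout Move 1.

\medskip\noindent\textbf{Move 2: opening the book.}
Now $X=C$, so $A'=A$, $B'=C$ and $C'=B$. Faces $1$ and $8$ have degenerated, and we regard them, together with their three seams, as a single seam from face $7$ to face $2$. We call faces $2,3,4$ the \textit{lower page}, faces $5,6,7$ the \textit{upper page}, and the line $BC$ the \textit{spine}. In the planes perpendicular to the spine, let $\xi$ be the horizontal coordinate which vanishes on the spine and increases towards $A$.

Faces $3$ and $6$, and the creases $2|3$, $3|4$, $5|6$, $6|7$, touch the spine only in points of $\partial\Omega$. So the part of $Z$ with $\xi<\eta/2$ lies on just two sheets, each the product of the spine with a plane curve. The inner curve joins the levels $-1$ and $1$, and the outer curve joins the levels $-2$ and $3$. These curves are embedded and disjoint. First lower the levels of faces $6$ and $7$ to $\tfrac32$ and $2$. This preserves the order of the levels and creates no conflict. Then use a plane isotopy, supported within $O(\delta)$ of the spine, to make the two profiles the semicircles of radii $\delta$ and $2\delta$ about the spine in the half-plane $\xi\leq0$.

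Now rotate the upper page about the spine by an angle $\theta\in[0,\pi]$, away from the lower page, and shorten the two semicircles to concentric arcs of angle $\pi-\theta$. Measure polar angles about the spine, starting from the direction of $A$. The upper page occupies the angles in $(\theta,\theta+\tfrac\pi2]$, the two arcs occupy $[\theta+\tfrac\pi2,\tfrac{3\pi}2]$, and the lower page occupies $[\tfrac{3\pi}2,2\pi)$. Each page moves rigidly and has no conflicts of its own. So $Z$ stays embedded.

At $\theta=\pi$ the arcs have disappeared, and we have a standard thickening of a flat folding with four creases. Face $3$ has level $-3$, the union of faces $2$ and $7$ has level $-2$, face $6$ has level $-\tfrac32$, and the union of faces $4$ and $5$ has level $-1$. We keep the numbers $2,\dots,7$ for the six equilateral triangles. Write $P$ for the crease between the levels $-3$ and $-1$, and $Q$ for the crease between the levels $-2$ and $-\tfrac32$. The other two creases are $2|3$ and $5|6$. The four levels are distinct, and only the range of $P$ contains the level of another face. So for the remaining moves it suffices to verify the following.
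\begin{itemize}
\item[$(\ast)$] The faces at levels $-2$ and $-\tfrac32$ meet the image of $P$ only in images of their points on $\partial\Omega$.
\end{itemize}

\medskip\noindent\textbf{Move 3: rolling two creases.}
All six triangles have a vertex at $B$. Let $K$ be a flat cone of total angle $240^\circ$, with angular coordinate $\vartheta$ modulo $240^\circ$. Map $\Omega$ to $K$, isometrically on each triangle and with $B$ going to the apex, so that
\begin{itemize}
\item triangles $2$ and $3$ both lie over $0^\circ\leq\vartheta\leq60^\circ$,
\item triangle $7$ lies over $60^\circ\leq\vartheta\leq120^\circ$,
\item triangles $5$ and $6$ both lie over $120^\circ\leq\vartheta\leq180^\circ$,
\item triangle $4$ lies over $180^\circ\leq\vartheta\leq240^\circ$.
\end{itemize}
Here triangles $2,3$ are glued along their sides opposite the apex, as are triangles $5,6$. The other four gluings are along rays. Our current folding is this map, followed by folding $K$ flat along the rays $\vartheta=0^\circ$ and $\vartheta=120^\circ$.

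Replace these rays by $\vartheta=-\tau$ and $\vartheta=120^\circ-\tau$, and let $\tau$ increase from $0^\circ$ to $30^\circ$. Then $P$ moves into triangle $4$ and $Q$ moves into triangle $7$, while the creases $2|3$ and $5|6$ stay in place. The four faces keep their levels. The faces at levels $-2$ and $-\tfrac32$ consist of triangles $2,7,6$, and so they lie over $0^\circ\leq\vartheta\leq180^\circ$. The ray containing $P$ is an edge of the flattened cone. These faces meet it only at the apex or, when $\tau=0^\circ$, along the boundary side of triangle $2$. Hence $(\ast)$ holds.

\medskip\noindent\textbf{Move 4: straightening the other two creases.}
At $\tau=30^\circ$, the creases $P$ and $Q$ are altitudes of triangles $4$ and $7$. They cut $\Omega$ into two rectangles, which are exchanged by the reflection of $K$ in the folding rays and are therefore mapped in the same way. Identify each rectangle with $[0,3c]\times[0,1]$, so that $P$ is the side $x=0$ and $Q$ is the side $x=3c$. Each is folded once, along the segment from $(c,0)$ to $(2c,1)$.

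In both rectangles, replace this crease by the segment from $(2c-u,0)$ to $(2c,1)$, and let $u$ decrease from $c$ to $0$. Keep the face containing $P$ fixed, so that the other face is reflected in the crease. With $\gamma=(1-u^2)/(1+u^2)$, the four vertices of the reflected face have the $x$-coordinates
$$2c-u,\qquad2c,\qquad2c-c\gamma,\qquad2c-u-(c+u)\gamma=\frac{\sqrt3\,(u-c)^2}{1+u^2}.$$
The first three are positive and the last is non-negative. So the reflected face meets the line $x=0$ in at most one vertex, and $(\ast)$ holds. At $u=0$ all four creases are parallel.

\subsection{The inversion and the threshold}

\begin{thm}\label{thm:construction}
For every $\lambda>2\sqrt3$ there is an inversion of aspect ratio $\lambda$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:extract}, Moves 1 to 4 give a paper isotopy from a paper cylinder $g_0$ to a paper cylinder $g_1$. The last thickening is the product of a closed plane curve and a line. So $g_1$ is a right cylinder of height $1$ over a smooth simple closed plane curve of length $\lambda$. Such a curve is isotopic to a circle, and by rescaling and reparametrizing we can keep it at unit speed and length $\lambda$ during the isotopy. After a further rigid motion, we obtain a paper isotopy from $g_0$ to $f_+$ or to $f_-$.

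At the start of Move 1, the segment $BX$ is an altitude. Take its midpoint as the origin. By Table~\ref{tab:faces}, the map $p\mapsto-p$ preserves the thickening, sending face $i$ to face $i+4$. It also preserves the smoothed thickening. On the unrolled strip it acts as an orientation-preserving isometry whose square is the translation by $H$, so it acts as the translation by $H/2$. Hence $g_0$ is fixed by the operation
$$(Jf)(x,y)=-f(x+\tfrac\lambda2,y).$$
This operation maps paper isotopies to paper isotopies, and $Jf_\pm=f_\mp$. So $g_0$ is joined by paper isotopies to both $f_+$ and $f_-$.
\end{proof}

Combining this with Theorem~\ref{thm:gordian} gives our bounds on the threshold.

\begin{cor}\label{cor:threshold}
We have $\pi+\tfrac1{50}\leq\lemb\leq2\sqrt3$. In particular, $\lemb$ is neither $\pi$ nor $\pi+2$.
\end{cor}

\begin{rem}
The proof of the lower bound uses embeddedness only once, for a single pair of bends at a single time. It is therefore likely that this bound can be improved. Whether inversions exist for a given $\lambda$ with $\pi+\tfrac1{50}<\lambda\leq2\sqrt3$ remains open.
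\end{rem}

\end{document}
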